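# Optimal Hardy inequalities for magnetic operators and elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(x)$ be an elliptic matrix on a domain $\Omega\subset\mathbb R^n$ and let $D=\nabla+\Gamma$ be a magnetic gradient, or any unitary connection. Let $E$ be a Green function or Green potential which vanishes at the boundary, and put $\mu=-\operatorname{div}(A\nabla E)$. We construct a canonical function $w\ge0$ such that
$$
\int_\Omega|Du|_A^2\,dx\ \ge\ \int_\Omega\Big(\frac{|\nabla E|_A^2}{4E^2}+\frac{\mu}{2E}+w\Big)|u|^2dx,\qquad u\in C_c^\infty(\Omega;\mathbb C^N),\tag{1}
$$
and such that the weight in (1) cannot be enlarged. The constant $\frac14$ is optimal outside every compact set. The coefficients need only be measurable, and no symmetry, decay or smallness of the field is assumed. The function $w$ is the energy density of a harmonic section with values in the unit sphere of a Hilbert space.

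Every critical scalar Hardy inequality lifts in this way. In the plane this gives an optimal form of the Laptev–Weidl inequality for every magnetic field. We also characterize the improving potentials by a scalar linear problem, up to a universal factor $2$.

For smooth data, $w$ is smooth when $n\le6$. In every dimension $n\ge7$ it can be unbounded.

## 1 Introduction

For $n\ge3$, Hardy's inequality reads
$$
\int_{\mathbb R^n}|\nabla u|^2dx\ge\frac{(n-2)^2}{4}\int_{\mathbb R^n}\frac{|u|^2}{|x|^2}dx .
$$
It is the case $E=|x|^{2-n}$ of an inequality for the general operator $\mathcal L_A=-\operatorname{div}(A\nabla)$. Write $|\xi|_A^2=A\xi\cdot\xi$. If $E>0$ and $\mathcal L_AE=\mu$, then
$$
\int_\Omega|\nabla u|_A^2dx\ge\int_\Omega H_E|u|^2dx,\qquad H_E:=\frac{|\nabla E|_A^2}{4E^2}+\frac\mu{2E}.\tag{2}
$$
Cowan [C] proved that the constants in (2) are optimal for natural classes of superharmonic $E$. Following Ghoussoub and Moradifam [GM], he also characterized the improving potentials through positive supersolutions of a linear equation.

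Agmon [A1] had asked for Hardy weights which are as large as possible. Devyver, Fraas and Pinchover [DFP] answered this using Green functions. Their weights are *critical*, meaning that nothing can be added to them, and the constant is optimal outside every compact set. The theory now covers the $p$-Laplacian [DP], graphs [KPP], fractional operators [HKP] and strictly positive weights [DKP]. All of these constructions start from positive solutions.

A magnetic operator has no such solutions. Inequality (2) survives, by the diamagnetic inequality, but it ignores the field. Laptev and Weidl [LW] discovered that the field itself produces a Hardy inequality. For an Aharonov–Bohm flux $2\pi\alpha$, with $\vartheta$ the polar angle, they proved
$$
\int_{\mathbb R^2}|(\nabla-i\alpha\nabla\vartheta)u|^2dx\ge\operatorname{dist}(\alpha,\mathbb Z)^2\int_{\mathbb R^2}\frac{|u|^2}{|x|^2}dx,\qquad u\in C_c^\infty(\mathbb R^2\setminus\{0\}).\tag{3}
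$$
An optimal higher dimensional version of (3) is in [FKLV]. For general fields, the known results give a weight of a specified form with a positive, sometimes explicit, constant; see [LW], [BLS], [EP], [CK], [FK], [KR]. Effective scalar potentials which locate the magnetic spectrum up to constants appear in [S] and [KMS]. We know of no earlier analogue of the optimal inequalities of [C] and [DFP] for a general field.

We give such an analogue here, for symmetric second order systems with scalar principal part.

### 1.1 Outline and approach

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and connected. Let $A=(a^{ij})$ be real, symmetric and positive definite. Let $\Gamma_1,\dots,\Gamma_n$ be skew-Hermitian $N\times N$ matrices and let $M$ be Hermitian. We assume that $A$, $A^{-1}$, $\Gamma_j$ and $M$ are measurable and locally bounded. For $u:\Omega\to\mathbb C^N$ put $D_ju=\partial_ju+\Gamma_ju$ and
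$$
|Du|_A^2=\sum_{i,j}a^{ij}\langle D_iu,D_ju\rangle,\qquad q(u)=|Du|_A^2+\langle Mu,u\rangle,\qquad Q_E(u)=\int_\Omega E\,q(u)\,dx .
$$
We write $Q=Q_1$, and $Q_E(u,v)$ for the sesquilinear form. The magnetic case is $N=1$, $\Gamma=-ib$, $M=0$.

Let $\mathcal T$ denote the bounded $H^1$ functions with compact support in $\Omega$, real or $\mathbb C^N$-valued according to context. Our inequalities and weak equations have locally integrable potentials. By mollification they extend from $C_c^\infty$ to $\mathcal T$.

**Definition 1.1.** A *weight* is a measurable $E>0$ with $E$ and $1/E$ locally bounded.

1. A real $V\in L^1_{loc}(\Omega)$ is *admissible* for $E$ if $Q_E(v)\ge\int EV|v|^2$ for all $v\in\mathcal T$.
2. $E$ is *recurrent* if there are $\eta_j\in\mathcal T$ with $0\le\eta_j\le1$, $\eta_j\to1$ a.e., and $\int E|\nabla\eta_j|_A^2\to0$.

Suppose $E\in H^1_{loc}$ is a weight with $\mathcal L_AE=\mu\in L^1_{loc}$. Poles of $E$ are always removed from $\Omega$. For $u\in\mathcal T$ put $v=E^{-1/2}u$. Since each $\Gamma_j$ is skew-Hermitian,
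$$
q(u)=E\,q(v)+\frac{|\nabla E|_A^2}{4E}|v|^2+\frac12A\nabla E\cdot\nabla|v|^2 .
$$
So the basic identity of [C] holds for $Q$:
$$
Q(u)-\int_\Omega H_E|u|^2dx=Q_E(v).\tag{4}
$$
In the scalar case one proves optimality by taking $v$ close to $1$. With a field one might try a function of modulus one. Its energy density is usually too large to be admissible: for a constant field in the plane it grows on average like $|x|^2$. The remedy is to distribute the unit density among many functions.

**Definition 1.2.** A *unit field* is a sequence $\Phi=(\phi_k)_{k\ge1}$ in $H^1_{loc}(\Omega;\mathbb C^N)$ with $\sum|\phi_k|^2=1$ a.e. and $\sum|\nabla\phi_k|^2\in L^1_{loc}$. Its *energy density* is $w(\Phi)=\sum_kq(\phi_k)$.

We call $\Phi$ a *ground field* for $E$ if $w=w(\Phi)$ is admissible for $E$ and
$$
Q_E(\phi_k,v)=\int_\Omega Ew\langle\phi_k,v\rangle\,dx\qquad\text{for all }k\text{ and all }v\in\mathcal T.\tag{5}
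$$
In that case $w$ is called a *gain* for $E$.

We regard $\Phi$ as a map into the unit sphere of $\mathbb C^N\otimes\ell^2$. Then (5) is the harmonic map equation with a weight, a connection and a potential. Every unit field satisfies $\operatorname{Re}\langle D_j\Phi,\Phi\rangle=0$. Hence, for real bounded $\eta\in H^1_{loc}$,
$$
\sum_kq(\eta\phi_k)=|\nabla\eta|_A^2+w(\Phi)\eta^2 .\tag{6}
$$
Thus a ground field does for $Q_E-\int Ew|\cdot|^2$ what the constant $1$ does in the scalar theory.

The main results are the following.

- Every weight has a gain. For a recurrent weight the gain is unique and the resulting Hardy inequality is critical (Theorems 2.1 and 2.2).
- The improving potentials for $Q$ are those for the scalar operator $\mathcal L_A+w$, up to a factor $2$ (Theorem 2.3).
- For smooth data the gain is smooth if $n\le6$, and this range is sharp (Theorems 2.4 and 2.5).

One part of the scalar theory is not claimed. We do not assert that equality in (1) is never attained, since we do not exclude that a single component $\sqrt E\phi_k$ has finite energy. We prove instead that the whole ground state $\sqrt E\,\Phi$ is not square integrable against the weight.

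Several ideas come from elsewhere. Minimizing over families with prescribed total density is the mixed state construction of density functional theory [L]. Karpukhin and Stern [KS] related harmonic maps into spheres of large dimension to the spectrum of $-\Delta-|\nabla\Phi|^2$, and Vinokurov [V] studied such maps into the Hilbert sphere, including their regularity. Dimension seven is the threshold found by Jäger and Kaul [JK] for the equator map. Our regularity proof follows the blow-up scheme of Schoen and Uhlenbeck [SU].

### 1.2 Examples

By Theorem 2.2, the gain of a recurrent weight is known once one finds a unit field with admissible energy density. The weights below are recurrent by Remark 2.1, and $M=0$ throughout.

1. **No field.** If $\Gamma=0$, a constant $\Phi$ gives $w=0$, and (1) is (2).

2. **One Aharonov–Bohm pole.** Take $\Omega=\mathbb R^2\setminus\{0\}$, $E=1$ and $\Phi=e^{im\vartheta}$, where $m$ is an integer nearest to $\alpha$. By (3), $w=\operatorname{dist}(\alpha,\mathbb Z)^2|x|^{-2}$. On $\mathbb R^n\setminus\{x_1=x_2=0\}$, the same $\Phi$ with $E=|x|^{2-n}$ gives the inequality of [FKLV].

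3. **Planar fields of small flux.** Let $\nu$ be a compactly supported signed measure, made of a bounded density and finitely many atoms, with $\nu_\pm(\mathbb R^2)\le\frac12$. Remove the atoms from the plane, and put $E=1$ and $b(z)=\int\nabla\arg(z-y)\,d\nu(y)$. Then $w=|b|^2$, with $\Phi=1$.

   Indeed, admissibility of $|b|^2$ says that $2\int b\cdot\operatorname{Im}(\bar u\nabla u)\le\int|\nabla u|^2$, which is linear in $b$. For $\nu=\pm\frac12\delta_y$ it follows from (3), as points have zero capacity. For $\nu=\frac12(\delta_y-\delta_{y'})$ it follows by a Möbius transformation. A general $\nu$ is an average of these measures and $0$. This linear inequality is a form of the sharp Wente estimate [T].

   In particular, poles $z_j$ with fluxes $2\pi\alpha_j$ in this range have the critical weight $\big|\sum_j\alpha_j/(z-z_j)\big|^2$.

4. **Fields induced by holomorphic curves.** Let $f_k$ be entire functions such that $e^{2\psi}=\sum|f_k|^2$ is positive and locally bounded. Put $E=1$, $b=(-\partial_2\psi,\partial_1\psi)$, $B=\Delta\psi$ and $\phi_k=e^{-\psi}f_k$. Then $(D_1+iD_2)\phi_k=0$. The identity $\int|Du|^2=\int|(D_1+iD_2)u|^2+\int B|u|^2$ and (6) show that $w=B$. Constant fields correspond to $f_k=(B/2)^{k/2}z^k/\sqrt{k!}$, $k\ge0$.

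## 2 Main Results

The assumptions of Section 1.1 remain in force. The domain may be unbounded and its boundary is arbitrary.

**Theorem 2.1.** *Let $E\in H^1_{loc}(\Omega)$ be a recurrent weight with $\mathcal L_AE=\mu\in L^1_{loc}(\Omega)$. Then $E$ has exactly one gain $w$, and the following hold.*

*(i) For all $u\in C_c^\infty(\Omega;\mathbb C^N)$,*
$$
Q(u)\ge\int_\Omega\Big(\frac{|\nabla E|_A^2}{4E^2}+\frac\mu{2E}+w\Big)|u|^2dx.\tag{7}
$$
*No nonnegative function which is positive on a set of positive measure can be added to the weight in (7).*

*(ii) Suppose $\mu\ge0$ and $E$ is not constant. Then $\int_\Omega|\nabla E|_A^2/E=\infty$. With the other two terms kept, $\frac14$ cannot be increased in (7), even for $u$ supported outside a given compact set.*

*(iii) Suppose $M\ge0$. Then $w\ge0$. Moreover $w=0$ a.e. if and only if some nonzero $\phi\in H^1_{loc}$ satisfies $D\phi=0$ and $M\phi=0$.*

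This will follow from a weighted version.

**Theorem 2.2.** *Let $E$ be any weight.*

*(i) There is a ground field for $E$.*

*(ii) If $w$ is the energy density of a unit field and $V$ is admissible for $E$, then*
$$
\int_\Omega E(V-w)\eta^2dx\le\int_\Omega E|\nabla\eta|_A^2dx\qquad\text{for all real }\eta\in\mathcal T.\tag{8}
$$

*(iii) If $E$ is recurrent, exactly one admissible function $w$ is the energy density of a unit field. Every admissible $V\ge w$ equals $w$.*

**Remark 2.1.** The usual weights are recurrent. Logarithmic cutoffs show this for $E=1$ on $\mathbb R^2$, and recurrence persists when a closed set of zero capacity is removed.

Next, let $E\in H^1_{loc}$ be positive and continuous. Put $\psi_j(t)=(1-|\log t|/j)_+$, $\eta_j=\psi_j(E)$ and $h_j(t)=t\psi_j'(t)^2$. Then $\int_0^\infty h_j=2/j$ and $\int E|\nabla\eta_j|_A^2=\int h_j(E)|\nabla E|_A^2$. This tends to zero in two cases.

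- *Green potentials:* $0\le\mu\in L^1$ and $\{E\ge t\}$ is compact for each $t>0$. Testing the equation with $\int_0^Eh_j$ gives the bound $\frac2j\int\mu$.
- *Green functions with the pole removed:* $\mu=0$ and $E:\Omega\to(0,\infty)$ is proper. The same test shows that $\int h(E)|\nabla E|_A^2=0$ for compactly supported $h$ with $\int h=0$. Hence $\int h(E)|\nabla E|_A^2$ is a fixed multiple of $\int h$.

Finally, let $\mathcal L_A-W_0$ be any critical scalar operator with $W_0\in L^\infty_{loc}$, and let $\theta$ be its ground state. A null sequence [PT], divided by $\theta$ and truncated, shows that $E=\theta^2$ is recurrent. Here $H_E=W_0$. So every critical scalar inequality lifts to a critical inequality for $Q$.

We need three lemmas. The first deals with the noncompactness of the Hilbert sphere.

View $\Phi(x)$ as an $N$-tuple of vectors in $\ell^2$. Suppose these vectors lie in a closed subspace $\mathcal H$ for a.e. $x$, and let $T:\mathcal H\to\ell^2$ be a linear isometry. We say that $T\Phi$ is *equivalent* to $\Phi$. Since $T$ commutes with $D$ and $M$, equivalence preserves the energy density and equation (5).

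We say that open sets $U_j\subset U$ *exhaust* $U$ if each compact subset of $U$ lies in all but finitely many $U_j$.

**Lemma 2.1.** *Let $U_j$ exhaust $U$. Let $\Phi_j$ be unit fields on $U_j$ with $\nabla\Phi_j$ bounded in $L^2_{loc}(U)$. After passing to equivalent fields and a subsequence, $\Phi_j$ converges to a unit field on $U$, strongly in $L^2_{loc}$ and weakly in $H^1_{loc}$.*

*Proof.* Choose $f_1,f_2,\ldots\in C_c^\infty(U;\mathbb C^N)$ so that, for each rational ball $B\Subset U$, those supported in $B$ are dense in $L^2(B;\mathbb C^N)$.

Fix $j$. Put $\xi_i=\big(\int\langle\phi_{j,k},f_i\rangle\big)_k\in\ell^2$ if $f_i$ is supported in $U_j$, and $\xi_i=0$ otherwise. The entries of $\Phi_j(x)$ lie a.e. in the closed span of the $\xi_i$. Gram–Schmidt gives an isometry on this span which sends each $\xi_i$ into the span of the first $i$ basis vectors. So we may assume that $\phi_{j,k}\perp f_i$ whenever $k>i$ and $f_i$ is supported in $U_j$.

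Fix $B$ and $\varepsilon>0$. By Rellich's theorem there is $m$ such that $\|v\|_{L^2(B)}^2\le\varepsilon\|v\|_{H^1(B)}^2$ whenever $v$ is orthogonal to all $f_i$, $i\le m$, supported in $B$. Otherwise a limit of normalized counterexamples would be nonzero and orthogonal to a dense set. Therefore
$$
\sum_{k>m}\|\phi_{j,k}\|_{L^2(B)}^2\le C_B\,\varepsilon
$$
for all large $j$. Along a diagonal subsequence each component converges in $L^2_{loc}$. The tail estimate gives strong convergence of $\Phi_j$, so the limit has modulus one. The gradient bound gives weak convergence in $H^1_{loc}$. $\square$

Replacing $(A,M)$ by $(EA,EM)$ turns $Q_E$ into $Q$ and $w(\Phi)$ into $Ew(\Phi)$. We may therefore take $E=1$ in the next two lemmas. We write $(f)_r$ for the average of $f$ over $B_r$.

**Lemma 2.2.** *Let $\Phi$ be a ground field on a ball $B_{4r}$, $r\le1$, on which $A,A^{-1},\Gamma,M$ are bounded by $\Lambda$. Put $g=1+|\nabla\Phi|^2$. There are $p\in(1,2]$ and $C$, depending only on $n,N,\Lambda$, such that*
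$$
(g^p)_r^{1/p}\le C(g)_{2r},\qquad (g)_{2r}\le Cr^{-2}.\tag{9}
$$

*Proof.* We have $C^{-1}|\nabla\Phi|^2-C\le w\le Cg$. The second estimate follows by testing admissibility with a cutoff times a constant vector.

Let $c$ be a constant unit vector in $\mathbb C^N\otimes\ell^2$ and put $Z=\Phi-c$. Then $\operatorname{Re}\langle\Phi,Z\rangle=\frac12|Z|^2$. Let $\eta$ be a cutoff. Summing (5) and the admissibility inequality over components gives
$$
\operatorname{Re}Q(\Phi,\eta^2Z)=\frac12\int w\,\eta^2|Z|^2\le\frac12Q(\eta Z).
$$
Put $X=\int\eta^2|\nabla\Phi|_A^2$ and $Y=\int(|\nabla\eta|^2|Z|^2+\eta^2)$. Since $|Z|\le2$, both $\operatorname{Re}Q(\Phi,\eta^2Z)$ and $Q(\eta Z)$ equal $X+O(\sqrt{XY}+Y)$. Because of the factor $\frac12$, it follows that $X\le CY$.

Choose $c$ to be a unit vector nearest to $(\Phi)_{2r}$. Then $|Z|\le2|\Phi-(\Phi)_{2r}|$. The Sobolev–Poincaré inequality holds for Hilbert-valued maps, by its usual proof through Riesz potentials. With $s=n/(n+1)$ it gives
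$$
(g)_r\le C(g^s)_{2r}^{1/s}.
$$
The same holds on all smaller balls. Gehring's lemma [G, Ch. V] says that such a reverse Hölder inequality implies the first estimate in (9) for some $p>1$. $\square$

**Lemma 2.3.** *Let $U_j$ exhaust $U$. Consider coefficients on $U_j$ which satisfy our bounds locally uniformly in $j$ and converge a.e. to $(A,\Gamma,M)$. Let $\Phi_j$ be corresponding ground fields, with gains $w_j$. After passing to equivalent fields and a subsequence, $\Phi_j$ converges to a ground field $\Phi$ for $(A,\Gamma,M)$, and $w_j\rightharpoonup w(\Phi)$ weakly in $L^1_{loc}(U)$.*

*Proof.* By Lemmas 2.1 and 2.2, we may assume that $\Phi_j\to\Phi$ weakly in $H^1_{loc}$ and strongly in every $L^s_{loc}$, $s<\infty$. We may also assume that on each compact set $w_j$ converges weakly to a function $\bar w$, in some $L^p$ with $p>1$.

For a smooth test function we can now pass to the limit in the admissibility inequality and in (5). Both hold in the limit with $\bar w$ in place of $w$. Test the $k$-th equation with $\zeta\phi_k$, where $\zeta\in C_c^\infty$ is real. Summing and taking real parts gives $\int\zeta\,w(\Phi)=\int\zeta\bar w$. So $\bar w=w(\Phi)$. $\square$

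**Proof of Theorem 2.2.** (i) We may assume $E=1$. Let $U\Subset\Omega$ be open. Minimize $\int_Uw(\Phi)$ over unit fields on $U$ with $\nabla\Phi\in L^2(U)$, imposing no boundary condition. Constant fields are competitors. A minimizer exists by Lemma 2.1, lower semicontinuity of $\int_U|D\Phi|_A^2$, and dominated convergence in the term containing $M$. Call it $\Phi$ and put $w=w(\Phi)$.

Let $v\in H^1(U;\mathbb C^N)$ be bounded and let $t$ be small. We add $tv$ as a new component:
$$
\Psi_t=(tv,\ \eta_t\phi_1,\ \eta_t\phi_2,\dots),\qquad\eta_t=\sqrt{1-t^2|v|^2}.
$$
This is a unit field. By (6),
$$
w(\Psi_t)=w+t^2\big(q(v)-w|v|^2\big)+|\nabla\eta_t|_A^2 .
$$
The last term has integral $O(t^4)$. Minimality therefore gives
$$
R(v):=\int_U\big(q(v)-w|v|^2\big)dx\ge0 .
$$
Also $\sum_kR(\phi_k)=0$, so each $R(\phi_k)$ vanishes. The Cauchy–Schwarz inequality for $R$ gives $R(\phi_k,v)=0$. Thus $\Phi$ is a ground field on $U$. Now let $U$ run through an exhaustion of $\Omega$ and apply Lemma 2.3.

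(ii) Apply the admissibility of $V$ to each $\eta\phi_k$, sum over $k$, and use (6).

(iii) Let $\eta_j$ be as in Definition 1.1. Suppose $w$ and $w'$ are admissible energy densities, and put
$$
S(\eta)=\int E\big(|\nabla\eta|_A^2+(w-w')\eta^2\big).
$$
Using (8) in both directions gives $0\le S(\eta)\le2\int E|\nabla\eta|_A^2$. So $S(\eta_j)\to0$. By Cauchy–Schwarz, $S(\eta_j,\zeta)\to0$ for every real $\zeta\in C_c^\infty$. This limit equals $\int E(w-w')\zeta$, so $w=w'$.

If $V\ge w$ is admissible, then (8) with $\eta=\eta_j$ and Fatou's lemma give $V=w$. $\square$

**Proof of Theorem 2.1.** Existence and uniqueness of $w$, and part (i), follow from (4) and Theorem 2.2.

(ii) Testing $\mathcal L_AE\ge0$ with $\eta_j^2/(1+E)$ gives
$$
\int\eta_j^2\frac{|\nabla E|_A^2}{(1+E)^2}\le2\Big(\int\frac{|\nabla E|_A^2}E\Big)^{1/2}\Big(\int E|\nabla\eta_j|_A^2\Big)^{1/2}.
$$
If $\int|\nabla E|_A^2/E$ were finite, the right side would tend to zero and $E$ would be constant.

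Let $K\subset\Omega$ be compact. Choose a cutoff $\chi$ equal to $1$ near $K$ and put $\zeta_j=(1-\chi)\eta_j$. Suppose (7) holds outside $K$ with $\frac14+\varepsilon$ in place of $\frac14$. Apply it to $\sqrt E\,\zeta_j\phi_k$ and sum over $k$. By (4) and (6),
$$
\varepsilon\int\frac{|\nabla E|_A^2}E\,\zeta_j^2\le\int E|\nabla\zeta_j|_A^2 .
$$
The right side is bounded. The integral on the left tends to infinity by Fatou's lemma. So $\varepsilon\le0$.

(iii) Clearly $w\ge0$. If $w=0$, every $\phi_k$ satisfies $D\phi_k=0$ and $M\phi_k=0$. Conversely, such a $\phi$ has constant modulus. After normalization it is a unit field with energy density $0$. Since $0$ is admissible, uniqueness gives $w=0$. $\square$

### 2.1 Magnetic fields in the plane

Here the scalar weight is zero, and the whole inequality comes from the field.

**Corollary 2.1.** *Let $b$ be a smooth real vector field on $\mathbb R^2$ with $B=\operatorname{curl}b\not\equiv0$. The gain $w_B$ of $E=1$ is smooth, nonnegative and not identically zero, and it depends only on $B$. The inequality*
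$$
\int_{\mathbb R^2}|(\nabla-ib)u|^2dx\ge\int_{\mathbb R^2}w_B|u|^2dx
$$
*is critical, and every admissible $V\ge0$ satisfies $\int V\le\int w_B$.*

*If $B$ has compact support and $\int B=2\pi\alpha$, then as $R\to\infty$*
$$
R^2w_B(Rx)\rightharpoonup\operatorname{dist}(\alpha,\mathbb Z)^2|x|^{-2}\qquad\text{weakly in }L^1_{loc}(\mathbb R^2\setminus\{0\}).
$$

*Proof.* A change of gauge maps ground fields to ground fields with the same energy density, so $w_B$ depends only on $B$. A nonzero solution of $D\phi=0$ would force $B=0$. Hence Theorem 2.1 gives $w_B\not\equiv0$ and criticality. Smoothness is a case of Theorem 2.4 below. The bound on $\int V$ follows from (8) and Fatou's lemma.

If $B$ has compact support, choose a gauge in which $b=\alpha\nabla\vartheta$ outside a disc. Then $\Phi(R\,\cdot)$ is a ground field for the Aharonov–Bohm operator on $\{|x|>C/R\}$. By Lemma 2.3, every sequence $R_j\to\infty$ has a subsequence along which the rescaled gains converge to a gain on $\mathbb R^2\setminus\{0\}$. That gain is unique and was found in Example 2. $\square$

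### 2.2 Improvements

In this section $M\ge0$, and $E\in H^1_{loc}$ is a weight with $0\le\mathcal L_AE=\mu\in L^1_{loc}$. We do not assume recurrence, so $E=1$ is allowed on every domain. Fix a ground field $\Phi$ for $E$ with gain $w$, and put
$$
I(u)=Q(u)-\frac14\int_\Omega\frac{|\nabla E|_A^2}{E^2}|u|^2dx,\qquad 
J(\eta)=\int_\Omega\Big(|\nabla\eta|_A^2+w\eta^2-\frac{|\nabla E|_A^2}{4E^2}\eta^2\Big)dx .
$$
Following [C], we call $V\in L^1_{loc}$ a *potential* if $I(u)\ge\int V|u|^2$ for all $u\in\mathcal T$. We allow $V$ to change sign.

**Theorem 2.3.** *(i) For $\mathbb C^N$-valued $u\in\mathcal T$ and real $\eta\in\mathcal T$,*
$$
I(u)\ge\tfrac12J(|u|),\qquad J(\eta)=\sum_kI(\eta\phi_k).\tag{10}
$$
*The constant $\frac12$ cannot be increased in general.*

*(ii) Let $0\le V\in L^1_{loc}$ and $2\le s<\infty$. Let $C_I$ and $C_J$ be the best constants in $I(u)\ge C_I(\int V|u|^s)^{2/s}$ and $J(\eta)\ge C_J(\int V|\eta|^s)^{2/s}$. Then $C_I\le C_J\le2C_I$.*

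*(iii) Suppose $n\le6$ and $A,\Gamma,M,E,V$ are smooth. If $V$ is a potential, there is $0<\theta\in C^\infty(\Omega)$ with*
$$
\mathcal L_A\theta+\Big(w-\frac{|\nabla E|_A^2}{4E^2}-V\Big)\theta\ge0\quad\text{in }\Omega .\tag{11}
$$
*Conversely, if such a $\theta$ exists, then $V/2$ is a potential.*

*Proof.* (i) The equality is (6). For the inequality put $v=E^{-1/2}u$. Identity (4) and its scalar case give
$$
I(u)=Q_E(v)+\frac12\int\mu|v|^2,\qquad J(|u|)=\int E\big|\nabla|v|\big|_A^2+\int Ew|v|^2+\frac12\int\mu|v|^2 .
$$
The first integral in $J(|u|)$ is at most $Q_E(v)$ by the diamagnetic inequality. The second is at most $Q_E(v)$ by admissibility. Hence $J(|u|)\le2I(u)$.

For sharpness take Example 2 with $\alpha=\frac12$, and let $u=\psi(r)(1+e^{i\vartheta})$ with $\psi$ real. Then
$$
I(u)=\int\big|\nabla|u|\big|^2=\int|\partial_ru|^2+\int w|u|^2 .
$$
Logarithmic cutoffs $\psi$ make the radial term negligible, and then $J(|u|)/I(u)\to2$.

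(ii) The inequality in (10) gives $C_J\le2C_I$. The equality in (10) and the triangle inequality in $L^{s/2}(V\,dx)$ give $C_I\le C_J$.

(iii) By (10), a potential $V$ satisfies $J(\eta)\ge\int V\eta^2$ for all $\eta$. Conversely, this scalar inequality makes $V/2$ a potential. By Theorem 2.4, $w$ is smooth. The Agmon–Allegretto–Piepenbrink theorem [A2] states that a real scalar Schrödinger form with smooth coefficients is nonnegative on $C_c^\infty(\Omega)$ exactly when it has a positive supersolution. So the scalar inequality is equivalent to the solvability of (11). $\square$

### 2.3 Regularity of the gain

**Theorem 2.4.** *Suppose $n\le6$ and $A,\Gamma,M,E$ are smooth. Then every ground field for $E$ is smooth, and so is its gain.*

We first prove a Liouville theorem. In this section the target is regarded as a real Hilbert space, with inner product denoted by a dot.

**Lemma 2.4.** *Let $2\le n\le6$. Every ground field on $\mathbb R^n$ for $A=I$, $\Gamma=0$, $M=0$, $E=1$ is constant.*

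*Proof.* Here $w=|\nabla\Phi|^2$, $-\Delta\Phi=w\Phi$, and
$$
\int w\zeta^2\le\int|\nabla\zeta|^2\qquad\text{for real }\zeta\in\mathcal T.\tag{12}
$$
For $n=2$ this forces $w=0$, so let $n\ge3$.

*Step 1: $\Phi\in H^2_{loc}$.* Let $\Phi'$ and $w'$ be the translates of $\Phi$ and $w$ by $h$ in the $i$-th coordinate. Put $U=\Phi'-\Phi$ and $S=\Phi'+\Phi$. Then
$$
U\cdot S=0,\qquad|S|\le2,\qquad U\cdot(w'\Phi'-w\Phi)=\tfrac12(w+w')|U|^2 .
$$
Test the equation for $U$ with $\eta^2U$. Then apply (12), for both $w$ and $w'$, to $\zeta=\eta|U|$. The cross terms cancel, and we obtain
$$
\int\eta^2\big(|\nabla U|^2-\big|\nabla|U|\big|^2\big)\le\int|\nabla\eta|^2|U|^2 .
$$
Since $U\perp S$, Bessel's inequality gives, almost everywhere,
$$
|\nabla U|^2-\big|\nabla|U|\big|^2\ge\tfrac14(S\cdot\partial_iU)^2=\tfrac14(U\cdot\partial_iS)^2 .
$$
As $h\to0$ we have $U/h\to\partial_i\Phi$ and $\partial_iS\to2\partial_i\Phi$ in $L^2_{loc}$. Dividing by $h^2$ and using Fatou's lemma,
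$$
\int\eta^2|\partial_i\Phi|^4\le\int|\nabla\eta|^2|\partial_i\Phi|^2 .
$$
So $|\Delta\Phi|=w\in L^2_{loc}$. Summing the interior $L^2$ estimates over components gives $\Phi\in H^2_{loc}$.

*Step 2: reduction to a homogeneous field.* Since $\Delta\Phi\cdot\partial_j\Phi=0$, the tensor $w\delta_{ij}-2\partial_i\Phi\cdot\partial_j\Phi$ is divergence free. Hence $\Theta(r)=r^{2-n}\int_{B_r}w$ satisfies
$$
\Theta(R)-\Theta(r)=2\int_{B_R\setminus B_r}|x|^{2-n}|\partial_r\Phi|^2dx .\tag{13}
$$
By (12), $\Theta$ is bounded, so it increases to a finite limit $\Theta_\infty$. It suffices to prove that $\Theta_\infty=0$.

Apply Lemma 2.3 to $\Phi(R_j\,\cdot)$ with $R_j\to\infty$. The limit $\Psi$ is a ground field whose function $\Theta$ is identically $\Theta_\infty$. By (13) applied to $\Psi$, it is homogeneous of degree zero.

*Step 3: the homogeneous field is constant.* All integrals and derivatives are now on $\mathbb S^k$, where $k=n-1$. By Step 1, $\Psi\in H^2(\mathbb S^k)$. Put $\sigma=|\nabla\Psi|\in H^1(\mathbb S^k)$, so that $-\Delta\Psi=\sigma^2\Psi$. The integrated Bochner formula reads
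$$
\int|\nabla^2\Psi|^2=\int\sigma^4-(k-1)\int\sigma^2 .
$$
The component of $\nabla^2\Psi$ along $\Psi$ is the $k\times k$ matrix $(-\nabla_i\Psi\cdot\nabla_j\Psi)$, whose squared norm is at least $\sigma^4/k$. The component orthogonal to $\Psi$ has squared norm at least $|\nabla\sigma|^2$, because $\sigma\nabla_i\sigma=\sum_j\nabla_j\Psi\cdot\nabla^2_{ij}\Psi$ and $\nabla_j\Psi\perp\Psi$. Thus
$$
\int|\nabla\sigma|^2\le\frac{k-1}k\int\sigma^4-(k-1)\int\sigma^2 .\tag{14}
$$
Put $\gamma=(n-2)^2/4$. Separate variables in (12) and optimize over the radial factor. This gives $\int\sigma^2f^2\le\int|\nabla f|^2+\gamma\int f^2$ for $f\in H^1(\mathbb S^k)$. Take $f=\sigma$ and insert the result in (14):
$$
\int|\nabla\sigma|^2\le(k-1)(\gamma-k)\int\sigma^2 .
$$
For $3\le n\le6$ we have $\gamma<k$. So $\sigma=0$ and $\Theta_\infty=0$. $\square$

**Proof of Theorem 2.4.** Absorb $E$ into $A$ and $M$. Put $g=1+|\nabla\Phi|^2$ and fix a compact $K\subset\Omega$. We claim that
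$$
\varepsilon(r):=\sup_{x\in K}r^{2-n}\int_{B_r(x)}g\ \longrightarrow\ 0\qquad\text{as }r\to0 .\tag{15}
$$
Otherwise there are $x_j\to x_0\in K$ and $r_j\to0$ along which this quantity stays bounded below. The fields $\Phi_j(y)=\Phi(x_j+r_jy)$ are ground fields for the rescaled coefficients $A$, $r_j\Gamma$, $r_j^2M$. These converge to $A(x_0),0,0$. By Lemmas 2.3 and 2.4, after a linear change of variables, their gains tend weakly to zero along a subsequence. The gains are at least $C^{-1}|\nabla\Phi_j|^2-Cr_j^2$. So $\int_{B_1}|\nabla\Phi_j|^2\to0$, a contradiction.

Equation (5) has the form $\mathcal L_A\Phi=F$. Here $F$ is a polynomial in $\Phi$ and $\nabla\Phi$ with smooth coefficients, and $|F|\le Cg$. On a small ball $B_r$ centred in $K$, let $h$ solve $\mathcal L_Ah=0$ componentwise, with $h=\Phi$ on $\partial B_r$. The maximum principle applied to $\xi\cdot h$, for unit vectors $\xi$, gives $|h|\le1$. Also $\int_{B_r}|\nabla h|^2\le C\int_{B_r}|\nabla\Phi|^2$.

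Let $p$ be as in Lemma 2.2. Its conjugate satisfies $p'\ge2$, so Poincaré's inequality gives
$$
(|\Phi-h|^{p'})_r\le C(|\Phi-h|^2)_r\le C\varepsilon(r).
$$
Test the equation with $\Phi-h$, and use Hölder's inequality and (9):
$$
\int_{B_r}|\nabla(\Phi-h)|^2\le C\int_{B_r}g\,|\Phi-h|\le C\varepsilon(r)^{1/p'}\int_{B_{2r}}g .
$$
Combining this with the interior gradient estimate for $h$, we get for $\rho\le r$
$$
\int_{B_\rho}g\le C\Big(\big(\rho/r\big)^n+\varepsilon(r)^{1/p'}\Big)\int_{B_{2r}}g .
$$
Fix $\rho/r$ small, then take $r$ small using (15), and iterate. This yields $\int_{B_\rho(x)}g\le C\rho^{n-1/2}$ for small $\rho$, uniformly in $x\in K$.

Since $K$ was arbitrary, $\int_B|x-y|^{1-n}|F(y)|\,dy$ is bounded on each ball $B\Subset\Omega$. The Green function of $\mathcal L_A$ on $B$ has gradient $O(|x-y|^{1-n})$. Hence $\nabla(\xi\cdot\Phi)$ is locally bounded, uniformly over unit vectors $\xi$. So $\Phi$ is locally Lipschitz and $F$ is locally bounded.

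Now apply the scalar $C^{1,\beta}$ and Schauder estimates to $\xi\cdot\Phi$, and take the supremum over $\xi$. By induction, $\Phi\in C^{m,\beta}_{loc}$ for every $m$. $\square$

### 2.4 Dimensions seven and higher

**Theorem 2.5.** *Let $n\ge7$, $\Omega=\mathbb R^n$, $A=I$ and $M=0$. There are a smooth connection and a smooth, superharmonic, recurrent weight $E$ whose gain equals $(n-1)/|x|^2$ near the origin. For even $n\ge8$ the connection can be taken magnetic.*

*Proof.* Put $N=n$, $r=|x|$ and $\omega=x/r$. Let $f(r)$ be smooth, with $0\le f\le1$, $f=0$ near $0$, and $f=1$ for $r\ge1$. Define
$$
\Gamma_j=f(r)\big(\omega\,\partial_j\omega^T-\partial_j\omega\,\omega^T\big).
$$
This connection is smooth and has no radial component. The unit field $(\omega,0,0,\dots)$ has energy density $w=\lambda(r)/r^2$, where $\lambda=(n-1)(1-f)^2$.

Let $R>1$ be large. Let $E$ be the Newtonian potential of a smooth radial function $\mu\ge0$ supported in $\{R<r<R+1\}$, normalized so that $E=1$ on $B_R$. It is recurrent by Remark 2.1. By Theorem 2.2 it suffices to show that $w$ is admissible for $E$. Since a point has zero capacity, we need only consider $u\in C_c^\infty(\mathbb R^n\setminus\{0\};\mathbb C^n)$.

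Fix $r$ and write $u(r\,\cdot)=\beta\omega+v$ on $\mathbb S^{n-1}$, with $v$ tangential. For a tangent vector $X$,
$$
D_Xu=\big(X\beta-(1-f)\,v\cdot X\big)\omega+\nabla_Xv+(1-f)\beta X,
$$
where $\nabla_X$ is the Levi-Civita derivative. Since $\int\operatorname{div}v=0$, the field $\omega$ is an eigenfunction of the angular form $\int_{\mathbb S^{n-1}}|Du|^2$, with eigenvalue $\lambda(r)$.

On the orthogonal complement of $\omega$, the angular form minus $\lambda(r)$ is bounded below by $-(n-1)$. For $r\ge1$ it equals $\int(|\nabla\beta|^2+|\nabla v|^2)$. It is then bounded below by some $\kappa>0$, because $\int\beta=0$ and the sphere has no nonzero parallel vector field.

Let $y(r)$ be the $L^2(\mathbb S^{n-1})$ norm of the part of $u(r\,\cdot)$ orthogonal to $\omega$. These bounds give
$$
Q_E(u)-\int Ew|u|^2\ge\int_0^Ry'^2r^{n-1}dr-(n-1)\int_0^1y^2r^{n-3}dr+\kappa\int_1^Ry^2r^{n-3}dr .\tag{16}
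$$
Since $n\ge7$, the number $\tau=4(n-1)/(n-2)^2$ is less than $1$. Put $\chi=\min\{1,(1-\log r/\log R)_+\}$. Hardy's inequality for $\chi y$ gives
$$
(n-1)\int_0^1y^2r^{n-3}dr\le\tau\int_0^R\big((\chi y)'\big)^2r^{n-1}dr\le\int_0^Ry'^2r^{n-1}dr+\frac{\tau}{(1-\tau)\log^2R}\int_1^Ry^2r^{n-3}dr .
$$
So the right side of (16) is nonnegative once $R$ is large.

For even $n\ge8$, identify $\mathbb R^n$ with $\mathbb C^{n/2}$. Take $N=1$ and the magnetic potential $b=f(r)\operatorname{Im}(\bar z\cdot dz)/|z|^2$. Now $0\le f\le n/2$, with $f=0$ near $0$ and $f=n/2$ for $r\ge1$.

On spherical harmonics of bidegree $(l,l')$, with $m=l+l'$, the angular operator has eigenvalue
$$
m(m+n-2)-2f\,(l-l')+f^2 .
$$
Let $\lambda(r)$ be its value for bidegree $(1,0)$. The unit field $(z_k/|z|)_k$ has energy density $\lambda(r)/r^2$. Every other eigenvalue is at least $\lambda-(n-1)$, and at least $\lambda+1$ when $r\ge1$. So (16) holds with $\kappa=1$, where $y$ is now the norm of the part orthogonal to bidegree $(1,0)$. The proof ends as before. $\square$
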